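\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\p}[1]{\bigskip\noindent\emph{#1}.}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}

\title{Clifford gates from code automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for $k\geq 6$, the shortest subsystem code on which qubit permutations and single-qubit gates implement the full Clifford group of $k$ logical qubits has length exactly $2^{k-1}(2^k-1)$, and that this length is attained with linear distance. We also construct codes without gauge qubits, of length less than $5\cdot 16^k$ and linear distance, on which every logical Clifford gate is a permutation of the qubits.
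\end{abstract}

\maketitle

\section{Introduction}

Let $W=(\C^2)^{\otimes k}$. A \emph{code} of length $n$ with $k$ logical qubits and $r$ gauge qubits is an isometry
\[
\iota\colon W\otimes(\C^2)^{\otimes r}\rightarrow(\C^2)^{\otimes n}.
\]
Such codes are also called subsystem codes, and those with $r=0$ are called \emph{subspace codes}. The code has distance at least $d$ if $\iota^*E\iota$ is of the form $1\otimes E'$ whenever $E$ acts on fewer than $d$ qubits. An \emph{automorphism} implementing a unitary $U$ of $W$ is an operator $g$, composed of a permutation of the $n$ qubits and single-qubit gates, such that $g\iota=\iota(U\otimes U')$ for some unitary $U'$.

Automorphisms do not spread errors, so one would like them to supply as many logical gates as possible. We call a code \emph{Clifford-complete} if every Clifford gate on $W$ is implemented by an automorphism. The Steane code is an example with $k=1$. For $k\geq 2$, Chakraborty--Gottesman~\cite{cg} proved that permutations and single-qubit Clifford gates never give the full Clifford group of a stabilizer subspace code. Their theorem leaves open what happens for other codes. Morris--Malz~\cite{mm} found the least length of an arbitrary code whose automorphisms implement all CNOT circuits, and asked how this trade-off extends to other logical gates. We answer their question for the Clifford group.

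\begin{theorem}\label{thm:main1}
Let $k\geq 6$. The least length of a Clifford-complete code with $k$ logical qubits is
\[
n=2^{k-1}(2^k-1).
\]
It is attained by a code with $k$ gauge qubits and distance at least $n/200$.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $k\geq 3$. There is a subspace code with $k$ logical qubits, of length
\[
n<5\cdot 16^k
\]
and distance at least $n/1000$, on which every Clifford gate is implemented by a permutation of the qubits.
\end{theorem}

The only single-qubit gates needed in Theorem~\ref{thm:main1} are powers of the phase gate $S=\diag(1,i)$. In both theorems the automorphisms are explicit, while the code is found by a probabilistic argument.

The lower bound in Theorem~\ref{thm:main1} applies to subspace codes, so the shortest Clifford-complete subspace code has length $2^{\Theta(k)}$. For subspace codes our results fall short of the exact exponent: they only place the implied constant between $2$ and $4$.

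\begin{question}
Does every Clifford-complete subspace code have length at least $16^{k-o(k)}$?
\end{question}

Our lower bound holds for all $k\geq 3$, but the counting argument that matches it needs more room.

\begin{question}
For $k\in\{3,4,5\}$, is there a Clifford-complete code of length $2^{k-1}(2^k-1)$ and distance at least $3$?
\end{question}

\p{Obstructions} By the theorem of Eastin--Knill~\cite{ek}, the automorphisms of a subspace code of distance at least $2$ implement only finitely many gates up to phase. Chakraborty--Gottesman~\cite{cg} also proved that if the qubits of a stabilizer code are divided into blocks of size less than $k$, then Clifford gates acting within the blocks cannot give the full logical Clifford group. Zhan--Ye--Deng~\cite{zyd} proved no-go theorems of this kind for qudit stabilizer codes. For $k\geq 3$, Proposition~\ref{prop:lower} below extends the statement about blocks to arbitrary codes and arbitrary gates. It also shows that permuting the blocks can help only if there are exponentially many of them.

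A further difficulty is that the Clifford group modulo phases acts on $W$ only projectively. In Theorem~\ref{thm:main1} the gauge qubits cancel the phases. In Theorem~\ref{thm:main2} the phases have to be produced by permutations, and for this we use a finite quotient of the group that governs the transformations of Siegel theta constants.

\p{Prior results} Koh et al.~\cite{phantom} introduced phantom codes, on which all logical CNOT gates are permutations. Koh--Majidy--Chakraborty--Gong--Tan--Yao~\cite{limits} studied the largest logical groups available from automorphisms of stabilizer codes, and showed that the CNOT and phase gates together require exponential length.

The closest earlier work is that of Morris--Malz~\cite{mm}. They proved that a subspace or subsystem code of distance at least $2$ whose automorphisms implement all CNOT circuits has length at least $2^k-1$ for $k\neq 4$. They derived this from a general bound in terms of the minimal permutation degree of a simple section of the automorphism group~\cite[Theorem~1]{mm}. That bound, together with a theorem of Cooperstein~\cite{cooperstein}, already implies the lower bound in Theorem~\ref{thm:main1}, and our proof of Proposition~\ref{prop:lower} follows their strategy. The new results here are the two constructions and the extension of the lower bound to blocks.

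Hayden--Nezami--Popescu--Salton~\cite{hnps} constructed codes that are covariant under an arbitrary finite group acting by permutations. Applied to the regular action of the Clifford group, this approach gives length $2^{O(k^2)}$. Our use of a random linear code and its cosets is in the manner of Calderbank--Shor~\cite{cs}. The appearance of the Clifford group in the transformation law of second-order theta constants is classical; see Runge~\cite{runge} and Nebe--Rains--Sloane~\cite{nrs}.

\subsection*{Overview}
Section~\ref{sec:spread} introduces spread representations and constructs two of them. It then proves Proposition~\ref{prop:code}, which turns a spread representation into a code, and Proposition~\ref{prop:lower}, which is the lower bound. Section~\ref{sec:proofs} deduces the two theorems.

\section{Spread representations}\label{sec:spread}

For a binary vector $\alpha$ we write $X^\alpha$ and $Z^\alpha$ for the corresponding tensor products of Pauli matrices. Let $s\geq 1$. A unitary representation of a finite group $G$ on $(\C^2)^{\otimes n}$ is \emph{$s$-spread} if
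\begin{enumerate}
\item each $g\in G$ acts as a permutation $\pi(g)$ of the qubits composed with diagonal single-qubit gates, and
\item for each $g\neq 1$, either $\pi(g)$ moves at least $s$ qubits, or $g$ acts as $Z^\alpha$ for some $\alpha$ of weight at least $s$.
\end{enumerate}
Such a representation is faithful, and $\pi\colon G\rightarrow S_n$ is a homomorphism.

We will use the following standard description of the Clifford group. For $w=(x,z)\in\F_2^{2k}$ let $P_w=X^xZ^z$, and let $\mathcal P=\{i^aP_w\}$ be the Pauli group. Then $P_vP_wP_v^{-1}=(-1)^{\langle v,w\rangle}P_w$, where $\langle\ ,\ \rangle$ is the standard symplectic form. A Clifford gate is a unitary of $W$ that normalizes $\mathcal P$. Conjugation defines a surjection from the group of Clifford gates onto $\Sp_{2k}(\F_2)$, whose kernel consists of the scalar multiples of the $P_w$. Up to scalars, the Clifford gates are generated by the phase gates $S_j$, the controlled-$Z$ gates $CZ_{jl}$ and the Hadamard gates $H_j$.

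\p{A spread representation from antisymmetric matrices} Let $\Cl_k$ be the group generated by the gates $S_j$, $CZ_{jl}$ and $e^{\pi i/4}H_j$. It contains $\mathcal P$, and it contains every Clifford gate up to a scalar. The generators have entries in $\Q(i)$ and their determinants are roots of unity. Hence a scalar in $\Cl_k$ is a root of unity in $\Q(i)$, that is, a power of $i$. It follows that $\Cl_k/\mathcal P\cong\Sp_{2k}(\F_2)$.

\begin{lemma}\label{lem:antisym}
Let $k\geq 2$, let $n=2^{k-1}(2^k-1)$, and let $s=2^{k-1}(2^{k-1}-1)$. The group $\Cl_k/\{\pm1\}$ has an $s$-spread representation on $n$ qubits with $|\ker\pi|=2^{2k+1}$.
\end{lemma}

\begin{proof}
Put $q(x,z)=x\cdot z$, so that $P_w^T=(-1)^{q(w)}P_w$, and let $\Omega=\{w\in\F_2^{2k}: q(w)=1\}$. Summing over one pair of coordinates at a time gives $\sum_w(-1)^{q(w)}=2^k$, and $\sum_w(-1)^{q(w)+\ell(w)}=\pm 2^k$ for each affine function $\ell$. Thus $|\Omega|=n$, and for non-constant $\ell$ we have
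\begin{equation}\label{eq:hyperplane}
|\{w\in\Omega:\ell(w)=1\}|=\frac14\sum_w\big(1-(-1)^{q(w)}\big)\big(1-(-1)^{\ell(w)}\big)\geq\frac{4^k-2^{k+1}}4=s.
\end{equation}

Let $U\in\Cl_k$ act on matrices by
\[
P\mapsto UPU^T=(UPU^{-1})(UU^T).
\]
For the three kinds of generators, $UU^T$ equals $Z_j$, $1$ and $i$ respectively. So the generators, and hence all elements of $\Cl_k$, permute $\mathcal P$. The action also preserves antisymmetry. Therefore
\[
UP_wU^T=\lambda(U,w)P_{U\cdot w},
\]
where $\lambda(U,w)$ is a power of $i$ and $w\mapsto U\cdot w$ is an affine bijection of $\F_2^{2k}$ that preserves $\Omega$. The linear part of this bijection is the image of $U$ in $\Sp_{2k}(\F_2)$.

Index the qubits by $\Omega$, and index the computational basis by the subsets $y\subset\Omega$. Let $U$ act by
\[
\ket y\mapsto\Big(\prod_{w\in y}\lambda(U,w)\Big)\ket{U\cdot y}.
\]
This is a representation, because $\lambda(UU',w)=\lambda(U,U'\cdot w)\lambda(U',w)$. Each element acts by powers of $S$ followed by a permutation, and $-1$ acts trivially.

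If $U\notin\mathcal P$, then some coordinate of $U\cdot w+w$ is a non-constant affine function of $w$. By~\eqref{eq:hyperplane}, $U$ moves at least $s$ qubits. If $U=i^aP_v$, then $P_v^T=P_v^{-1}$ shows that $U$ acts as $Z^\alpha$ with $\alpha_w=a+\langle v,w\rangle$. For $v\neq 0$ this vector has weight at least $s$ by~\eqref{eq:hyperplane}, and for $v=0$ and odd $a$ it has weight $n$. So the representation of $\Cl_k/\{\pm1\}$ is $s$-spread, and $\ker\pi=\mathcal P/\{\pm1\}$.
\end{proof}

\p{A spread representation from theta constants} Our second example is a permutation group that acts linearly on $W$. Its construction relies on a theorem of Mennicke~\cite{mennicke}: for $k\geq 2$ and $m\geq 1$, the kernel of $\Sp_{2k}(\Z)\rightarrow\Sp_{2k}(\Z/m)$ is the normal closure of $\left(\begin{smallmatrix}I&mE_{11}\\0&I\end{smallmatrix}\right)$, where $E_{11}$ is the matrix unit.

\begin{lemma}\label{lem:theta}
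Let $k\geq 3$. There are a permutation group $G$ of degree $n<5\cdot16^k$ and a unitary representation $\rho$ of $G$ on $W$ such that
\begin{enumerate}
\item $\rho(G)$ contains every Clifford gate up to a scalar,
\item $|G|\leq 2^{16k^2+3}$, and
\item every non-identity element of $G$ moves at least $16^k/2$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $e(t)=\exp(2\pi it)$. Let $\mathbb H$ be the space of complex symmetric $k\times k$ matrices with positive definite imaginary part. A matrix $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in\Sp_{2k}(\Z)$ acts on $\mathbb H$ by $\tau\mapsto(A\tau+B)(C\tau+D)^{-1}$. For an integral symmetric matrix $R$, define operators on the holomorphic functions on $\mathbb H$ by
\[
(T_Rf)(\tau)=f(\tau+R),\qquad (Jf)(\tau)=\det(\tau/i)^{-1/2}f(-\tau^{-1}),
\]
where the square root equals $1$ at $\tau=iI$. Let $\Gamma$ be the group generated by the pairs
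\[
\left(\begin{pmatrix}I&-R\\0&I\end{pmatrix},T_R\right)\qquad\text{and}\qquad\left(\begin{pmatrix}0&I\\-I&0\end{pmatrix},J\right).
\]
These matrices generate $\Sp_{2k}(\Z)$, so $\Gamma$ surjects onto that group. For each $(M,L)\in\Gamma$ we have
\[
(Lf)(\tau)=u(\tau)f(M^{-1}\tau),\qquad u(\tau)^8=\det(C\tau+D)^{-4},
\]
where $u$ is holomorphic and $(C\ D)$ is the lower half of $M^{-1}$. Indeed, this holds for the generators, and it is preserved by products and inverses because $\det(C\tau+D)$ is a cocycle. In particular, if $M=I$ then $L$ is multiplication by an eighth root of unity.

We now describe three actions of $\Gamma$. For $a,b\in\Z^k$, consider the theta constants
\[
\theta_{a,b}(\tau)=\sum_{x\in\Z^k+a/2}e\big(\tfrac12x^T\tau x+\tfrac12x\cdot b\big),\qquad \Theta_a(\tau)=\theta_{a,0}(2\tau).
\]
Up to sign, $\theta_{a,b}$ depends only on $a$ and $b$ modulo $2$, while $\Theta_a$ depends only on $a$ modulo $2$. Put $b'=\diag(R)+Ra$, where $\diag(R)$ is the vector of diagonal entries. Direct substitution and Poisson summation give the classical formulas (see~\cite{igusa})
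\begin{align*}
T_R\theta_{a,b}&=e\big(\tfrac18a^TRa-\tfrac14a\cdot b'\big)\,\theta_{a,b+b'}, & J\theta_{a,b}&=e\big(\tfrac14a\cdot b\big)\,\theta_{b,-a},\\
T_R\Theta_a&=i^{a^TRa}\,\Theta_a, & J\Theta_a&=2^{-k/2}\sum_{c\in\F_2^k}(-1)^{a\cdot c}\,\Theta_c.
\end{align*}

By the first line, $\Gamma$ permutes the set $\mathcal Z$ of those functions $\zeta\theta_{a,b}$ with $\zeta^8=1$ that are not identically zero. This set is non-empty and has at most $8\cdot4^k$ elements.

The functions $\Theta_a$ with $a\in\F_2^k$ are positive at $iI$, and they are eigenvectors for distinct characters of the group of all $T_R$. They are therefore linearly independent, and we identify their span with $W$ by $\Theta_a\mapsto\ket a$. By the second line, $\Gamma$ acts unitarily on $W$, and the image contains the gates $S_j$, $CZ_{jl}$ and $H^{\otimes k}$. It also contains
\[
S_jH^{\otimes k}S_jH^{\otimes k}S_j=S_jH_jS_jH_jS_j=e^{\pi i/4}H_j,
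\]
and hence it contains every Clifford gate up to a scalar.

For the third action, consider the vectors of $(\Z/16)^{2k}$ that are nonzero modulo $2$. Declare $v\sim v'$ if
\[
v\equiv v'\pmod 4\qquad\text{and}\qquad\langle v,v'\rangle\equiv0\pmod{16}.
\]
Then $v+4w\sim v+4w'$ if and only if $\langle v,w\rangle\equiv\langle v,w'\rangle\pmod 4$. So $\sim$ is an equivalence relation, with exactly four classes above each vector of $(\Z/4)^{2k}$ that is nonzero modulo $2$. The set $\mathcal Y$ of classes has $4(16^k-4^k)$ elements, and $\Gamma$ acts on it through $\Sp_{2k}(\Z/16)$.

Our first claim is that if $(M,L)$ acts trivially on $\mathcal Y$, then $M\equiv I\pmod 8$. Such an $M$ fixes the standard basis vectors $e_j$ modulo $4$, so $M=I+4N$. For any symplectic matrix of this form, the bilinear form $\langle v,Nv'\rangle$ is symmetric modulo $4$, and the class of $v$ is fixed exactly when
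\[
Q(v):=\langle v,Nv\rangle\equiv 0\pmod 4.
\]
Taking $v=e_j$ and $v=e_j+e_l$ with $j\neq l$, we find that all the numbers $\langle e_j,Ne_l\rangle$, including those with $j=l$, are even. Thus $N\equiv0\pmod 2$, which proves the claim.

Our second claim is that if $(M,L)\in\Gamma$ and $M\equiv I\pmod 8$, then $L$ multiplies all functions in $\mathcal Z\cup W$ by one and the same eighth root of unity. The elements with the latter property form a normal subgroup of $\Gamma$, because the span of $\mathcal Z\cup W$ is $\Gamma$-invariant. We have seen that this subgroup contains the kernel of $\Gamma\rightarrow\Sp_{2k}(\Z)$. It also contains the generator with $R=-8E_{11}$, which fixes each $\theta_{a,b}$ and each $\Theta_a$ term by term. The claim now follows from Mennicke's theorem.

Let $m=\lceil 16^k/(2|\mathcal Z|)\rceil$, and let $G$ be the permutation group induced by $\Gamma$ on the disjoint union of $\mathcal Y$ and $m$ copies of $\mathcal Z$. Its degree satisfies
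\[
n\leq 4(16^k-4^k)+16^k/2+8\cdot4^k<5\cdot16^k.
\]
By the two claims, an element of $\Gamma$ that is trivial on $\mathcal Y$ acts on $\mathcal Z\cup W$ by a single eighth root of unity $\zeta$. If it is also trivial on $\mathcal Z$, then $\zeta=1$. Hence the action on $W$ descends to a representation $\rho$ of $G$, which proves (1). We also obtain $|G|\leq 8\,|\Sp_{2k}(\Z/16)|\leq 8\cdot16^{4k^2}$, which is (2).

To prove (3), let $(M,L)$ represent a non-identity element of $G$. If it is trivial on $\mathcal Y$, then $\zeta\neq1$, and it moves all $m|\mathcal Z|\geq16^k/2$ points outside $\mathcal Y$. If $M\not\equiv I\pmod4$, then $M$ moves at least half of the vectors in $(\Z/4)^{2k}$. In the remaining case $M=I+4N$, and the quadratic form $Q$ on $(\Z/4)^{2k}$ is nonzero at some $v$. Choose $(u_1,u_2,u_3)$ uniformly subject to $u_1+u_2+u_3=v$. In the identity
\[
Q(v)=\sum_{j<l}Q(u_j+u_l)-\sum_jQ(u_j)
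\]
each of the six arguments on the right is uniformly distributed, and at least one of the six terms is nonzero. So $Q$ is nonzero on at least a sixth of $(\Z/4)^{2k}$. In each of the last two cases we discard the $4^k$ vectors that vanish modulo $2$, and conclude that at least $4(16^k/6-4^k)$ points of $\mathcal Y$ are moved. For $k\geq3$ this is at least $16^k/2$.
\end{proof}

\p{The code of a spread representation} A representation of $G$ is \emph{cyclic} if it is spanned by the orbit of a single vector. The next proposition says that a sufficiently spread representation contains a well-protected copy of every cyclic one.

\begin{proposition}\label{prop:code}
Suppose that $G$ has an $s$-spread representation on $n$ qubits, and put $\kappa=|\ker\pi|$. Let $1\leq d\leq s\leq n$, and let $\beta$ be the number of vectors in $\F_2^n$ of weight less than $d$. Assume that
\begin{equation}\label{eq:count}
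64\,|G|\,\kappa^2\beta^3\leq2^{s/2}.
\end{equation}
Then each cyclic unitary representation $V$ of $G$ admits a $G$-equivariant isometry $\iota\colon V\rightarrow(\C^2)^{\otimes n}$ such that $\iota^*E\iota$ is a scalar whenever $E$ acts on fewer than $d$ qubits.
\end{proposition}

We first find a suitable classical code. Let $B\subset\F_2^n$ be the set of vectors of weight less than $d$, and let $A\subset\F_2^n$ be the set of the $\kappa$ vectors $\alpha$ for which some element of $G$ acts as $Z^\alpha$.

\begin{lemma}\label{lem:coset}
Under the hypotheses of Proposition~\ref{prop:code}, there are a subspace $C\subset\F_2^n$ and a vector $y\in\F_2^n$ such that
\begin{enumerate}
\item $C\cap B=\{0\}$,
\item $C^\perp\cap(A+B)=\{0\}$, and
\item $\pi(g)(y+C)+B$ is disjoint from $y+C$ whenever $\pi(g)\neq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $t$ with $4\kappa\beta\leq2^t<8\kappa\beta$, and let $C$ be spanned by $t$ independent uniformly random vectors. Each non-trivial linear combination of these vectors is uniform. So (1) fails with probability at most $2^{t-n}\beta$, which is at most $1/8$ by~\eqref{eq:count}. A given nonzero vector lies in $C^\perp$ with probability $2^{-t}$, so (2) fails with probability at most $\kappa\beta2^{-t}\leq1/4$. Fix a subspace $C$ satisfying (1) and (2), with $|C|<8\kappa\beta$.

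Now choose $y$ uniformly at random, and suppose that $\pi(g)\neq1$. A cycle of length $\ell\geq 2$ in $\pi(g)$ contributes $\ell-1\geq\ell/2$ to the rank of $1+\pi(g)$. Hence $y+\pi(g)y$ is uniform on a subspace of dimension at least $s/2$. Condition (3) fails for $g$ only if this vector lies in $C+\pi(g)C+B$, a set with fewer than $64\kappa^2\beta^3$ elements. By~\eqref{eq:count}, the probability that (3) fails for some $g$ is less than $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:code}]
Take $C$ and $y$ from Lemma~\ref{lem:coset}, and put
\[
\psi=|C|^{-1/2}\sum_{c\in C}\ket{y+c}.
\]
Write $(\ ,\ )$ for the Hermitian inner product, linear in the second variable. We claim that for $u,v\in B$ and $g\in G$,
\[
(\psi,X^uZ^vg\psi)=0\qquad\text{unless } g=1\text{ and }u=v=0.
\]
The vector $X^uZ^vg\psi$ is supported on $\pi(g)(y+C)+u$. This set misses $y+C$ if $\pi(g)\neq1$, by (3). It also misses $y+C$ if $\pi(g)=1$ and $u\neq0$, by (1). In the remaining case $u=0$ and $g$ acts as $Z^\alpha$ with $\alpha\in A$, and the inner product is
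\[
\pm|C|^{-1}\sum_{c\in C}(-1)^{(v+\alpha)\cdot c}.
\]
By (2), this vanishes unless $v=\alpha$. Nonzero elements of $A$ have weight at least $s\geq d$, so $v=\alpha$ forces $v=\alpha=0$ and $g=1$. This proves the claim.

Let $E$ act on fewer than $d$ qubits, and let $g,h\in G$. The operator $h^{-1}Eh$ also acts on fewer than $d$ qubits. It is therefore a linear combination of the $X^uZ^v$ with $u,v\in B$, in which the identity has coefficient $2^{-n}\tr E$. The claim gives
\[
(h\psi,Eg\psi)=\big(\psi,(h^{-1}Eh)\,h^{-1}g\psi\big)=\delta_{g,h}\,2^{-n}\tr E.
\]
Taking $E=1$ shows that the vectors $g\psi$ are orthonormal, so they span a copy of the regular representation. For general $E$, the formula says that the compression of $E$ to this copy is a scalar. Finally, a cyclic representation is a quotient of the regular representation, and so $V$ is unitarily equivalent to a subrepresentation of this copy.
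\end{proof}

\p{The lower bound} Suppose that the physical qubits of a code are partitioned into blocks. A \emph{block gate} is a permutation of the qubits that carries blocks to blocks, followed by a tensor product of arbitrary unitaries on the blocks. When each block is a single qubit, the block gates that implement logical gates are the automorphisms.

\begin{proposition}\label{prop:lower}
Let $k\geq3$. Suppose that a code with $k$ logical qubits is partitioned into $b$ blocks, each with fewer than $k$ qubits. Then the block gates that preserve every block do not implement all Clifford gates. If the set of all block gates does, then $b\geq2^{k-1}(2^k-1)$.
\end{proposition}

Let $\Sigma=\Sp_{2k}(\F_2)$, which is simple for $k\geq3$. The proof uses the following three theorems.
\begin{enumerate}
\item[(a)] (Cooperstein~\cite{cooperstein}.) Every proper subgroup of $\Sigma$ has index at least $2^{k-1}(2^k-1)$.
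\item[(b)] (Landazuri--Seitz~\cite{ls}.) If $\Sigma$ embeds in $\PGL_m(\C)$, then $m\geq7$ for $k=3$, and $m\geq2^{k-2}(2^{k-1}-1)$ for $k\geq4$.
\item[(c)] (Feit--Tits~\cite{ft}.) Let $m$ be the least integer such that some finite subgroup of $\PGL_m(\C)$ surjects onto a given non-abelian finite simple group. Then either that simple group embeds in $\PGL_m(\C)$, or $m=2^j$ and it embeds in $\Sp_{2j}(\F_2)$.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
We first show that for $m\leq2^{k-1}$ no closed subgroup $K\subset\PU(m)$ surjects continuously onto $\Sigma$. For finite $K$ this follows from (c): the first alternative is excluded by (b), and the second by comparing orders. In general, let $T$ be a maximal torus of $K$, and let $N$ be its normalizer. Then $N$ meets every component of $K$, and $N/T$ has finite order $\ell$. The class of $N$ in $H^2(N/T;T)$ is killed by $\ell$. Since $T$ is divisible, this class comes from the finite group of $\ell$-torsion points of $T$. Hence some finite subgroup of $N$ surjects onto $N/T$. It meets every component of $K$, which reduces the assertion to the finite case.

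Now let $\mathcal G$ be the compact group of block gates that implement Clifford gates, taken modulo scalars. Such a gate determines its logical gate up to a scalar, so there is a continuous homomorphism $f\colon\mathcal G\rightarrow\Sigma$. Both assertions are immediate unless $f$ is surjective, so assume that it is.

Let $K_0$ be the kernel of the action of $\mathcal G$ on the set of blocks. It is a closed subgroup of the product of the projective unitary groups of the blocks. Let $K_j\subset K_0$ consist of the elements that are trivial in the first $j$ factors. Since $K_0$ is normal in $\mathcal G$ and $K_j$ is normal in $K_0$, each $f(K_j)$ is either trivial or equal to $\Sigma$. If $f(K_0)=\Sigma$, then, as $K_b=1$, there is a $j$ with $f(K_{j-1})=\Sigma$ and $f(K_j)=1$. But then $K_{j-1}/K_j$ is a closed subgroup of the $j$th factor that surjects onto $\Sigma$, which we have excluded. Thus $f(K_0)=1$, and this proves the first assertion.

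It follows that the subgroup $\mathcal G/K_0$ of $S_b$ surjects onto $\Sigma$. Let $P$ be a subgroup of it that is minimal with this property, and choose a point that $P$ moves. The stabilizer of this point is a proper subgroup of $P$ of index at most $b$. By minimality its image in $\Sigma$ is also proper, and it has index at most $b$. The second assertion now follows from (a).
\end{proof}

\section{The proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2}}\label{sec:proofs}

It remains to check~\eqref{eq:count} for our two spread representations. Let $h$ denote the binary entropy function. If $d=\lceil\varepsilon n\rceil$ with $0<\varepsilon\leq1/2$, then the standard estimate for Hamming balls gives $\beta\leq2^{h(\varepsilon)n}$. We will use the values $h(1/200)<0.046$ and $h(1/1000)<0.0115$.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Let $n=2^{k-1}(2^k-1)$. Proposition~\ref{prop:lower}, applied with blocks of one qubit, shows that no Clifford-complete code has length less than $n$.

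Let $G=\Cl_k/\{\pm1\}$ act on $n$ qubits as in Lemma~\ref{lem:antisym}, and let $d=\lceil n/200\rceil$. We have $\kappa=2^{2k+1}$, and $|G|\leq2^{2k^2+3k+1}$ because $|\Sp_{2k}(\F_2)|\leq2^{2k^2+k}$. Hence
\[
\log_2\big(64\,|G|\,\kappa^2\beta^3\big)\leq2k^2+7k+9+0.138\,n.
\]
For $k\geq6$ we have $s/n=(2^{k-1}-1)/(2^k-1)>0.49$. So $d\leq s$, and~\eqref{eq:count} holds provided that
\[
2k^2+7k+9\leq0.107\,n.
\]
When $k=6$ the left side is $123$ and $n=2016$, so the inequality holds. When $k$ increases by one, the left side at most doubles and $n$ more than doubles. The inequality therefore holds for all $k\geq 6$.

Let $G$ act on $V=W\otimes W$ by $U\mapsto U\otimes\overline U$, where $\overline U$ is the complex conjugate matrix. This is isomorphic to the conjugation action on $\End(W)$. The orbit of $1+Z_1$ under conjugation contains $1-Z_1$, so its span contains $1$ and $Z_1$. Since $\Sp_{2k}(\F_2)$ is transitive on nonzero vectors, the span contains every $P_w$. Thus $V$ is cyclic.

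Proposition~\ref{prop:code} now gives an equivariant isometry $\iota\colon W\otimes W\rightarrow(\C^2)^{\otimes n}$. Regarding the second factor as $k$ gauge qubits, we obtain a code of distance at least $d$. If $g$ is the operator by which $U\in\Cl_k$ acts on the $n$ qubits, then $g\iota=\iota(U\otimes\overline U)$. So $g$ is an automorphism implementing $U$, and the code is Clifford-complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Take $G$, $n$ and $\rho$ from Lemma~\ref{lem:theta}, and let $G$ act on $n$ qubits by permutations. This representation is $s$-spread with $s=16^k/2$, and $\kappa=1$. Let $d=\lceil n/1000\rceil$, so that $d\leq s$. Since $n<5\cdot16^k$, we have
\[
\log_2\big(64\,|G|\,\beta^3\big)\leq16k^2+9+0.1725\cdot16^k.
\]
For $k\geq3$ we have $16k^2+9\leq0.0775\cdot16^k$. The right side above is therefore at most $16^k/4=s/2$, and~\eqref{eq:count} holds.

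The representation $\rho$ is irreducible, because its image contains the Pauli matrices up to scalars. In particular it is cyclic. By Proposition~\ref{prop:code} there is a subspace code $\iota\colon W\rightarrow(\C^2)^{\otimes n}$ of distance at least $d$ with $g\iota=\iota\rho(g)$ for all $g\in G$. Every Clifford gate is a scalar multiple of some $\rho(g)$, and so it is implemented by the permutation $g$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cs} A.~R. Calderbank and P.~W. Shor, \emph{Good quantum error-correcting codes exist}, Phys. Rev. A \textbf{54} (1996), 1098--1105.

\bibitem{cg} A.~Chakraborty and D.~Gottesman, \emph{No-go theorem on fault tolerant gadgets for multiple logical qubits}, arXiv:2602.13395.

\bibitem{cooperstein} B.~N. Cooperstein, \emph{Minimal degree for a permutation representation of a classical group}, Israel J. Math. \textbf{30} (1978), 213--235.

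\bibitem{ek} B.~Eastin and E.~Knill, \emph{Restrictions on transversal encoded quantum gate sets}, Phys. Rev. Lett. \textbf{102} (2009), 110502.

\bibitem{ft} W.~Feit and J.~Tits, \emph{Projective representations of minimum degree of group extensions}, Canad. J. Math. \textbf{30} (1978), 1092--1102.

\bibitem{hnps} P.~Hayden, S.~Nezami, S.~Popescu and G.~Salton, \emph{Error correction of quantum reference frame information}, PRX Quantum \textbf{2} (2021), 010326.

\bibitem{igusa} J.~Igusa, \emph{Theta functions}, Springer, 1972.

\bibitem{phantom} J.~M. Koh, A.~Gong, A.~C. Diaconu, D.~B. Tan, A.~A. Geim, M.~J. Gullans, N.~Y. Yao, M.~D. Lukin and S.~Majidy, \emph{Entangling logical qubits without physical operations}, arXiv:2601.20927.

\bibitem{limits} J.~M. Koh, S.~Majidy, A.~Chakraborty, A.~Gong, S.~J.~S. Tan and N.~Y. Yao, \emph{Achieving the limits of automorphism gates}, arXiv:2609.19250.

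\bibitem{ls} V.~Landazuri and G.~M. Seitz, \emph{On the minimal degrees of projective representations of the finite Chevalley groups}, J. Algebra \textbf{32} (1974), 418--443.

\bibitem{mennicke} J.~Mennicke, \emph{Zur Theorie der Siegelschen Modulgruppe}, Math. Ann. \textbf{159} (1965), 115--129.

\bibitem{mm} A.~S. Morris and D.~Malz, \emph{Constraints on phantom codes from automorphism group bounds}, arXiv:2604.15111.

\bibitem{nrs} G.~Nebe, E.~M. Rains and N.~J.~A. Sloane, \emph{The invariants of the Clifford groups}, Des. Codes Cryptogr. \textbf{24} (2001), 99--122.

\bibitem{runge} B.~Runge, \emph{Codes and Siegel modular forms}, Discrete Math. \textbf{148} (1996), 175--204.

\bibitem{zyd} Y.~Zhan, Q.~Ye and D.-L. Deng, \emph{No-go theorems for transversal and automorphism Clifford gates on prime-dimensional qudit stabilizer codes}, arXiv:2611.29430.

\end{thebibliography}

\end{document}
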